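\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rH}{\mathrm{H}}
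\newcommand{\rR}{\mathrm{R}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\lw}{{\textstyle\bigwedge}}

\title{Syzygies of varieties of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimal free resolutions of the Buchsbaum--Eisenbud varieties of complexes in characteristic zero. We determine every term of the resolution for a class that includes all varieties of exact complexes with at most five terms. The answer has an unexpected symmetry: up to a character, the total Tor group is a multiplicity-free representation of $\GL(V_0\oplus V_3)\times \GL(V_1\oplus V_4)\times\GL(V_2)$. For complexes of arbitrary length and ranks, we determine the Tor algebra in a sharp range of degrees, which includes every linear strand below the first determinantal equation. The remaining strands are left open in general.
\end{abstract}

\maketitle
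\tableofcontents

\section{Introduction}

Varieties of complexes were introduced by Buchsbaum and Eisenbud \cite{BE} in 1975, and are among the most basic generalizations of determinantal varieties. Their singularities and their equations were soon understood \cite{Ke1,Ke2,DS}, and Lascoux \cite{La} found the minimal free resolution in the case of a single map. For longer complexes, the resolution has remained unknown. In this paper, we compute its terms completely for exact complexes with up to four maps, and compute an explicit part of it for every variety of complexes.

\subsection{The problem} \label{ss:setup}

Let $V_0,\dots,V_\ell$ be complex vector spaces of dimensions $n_0,\dots,n_\ell$, and put
\[
G=\prod_{i=0}^\ell \GL(V_i),\qquad W=\prod_{i=1}^{\ell}\Hom(V_{i-1},V_i),\qquad S=\Sym(W^*).
\]
Fix non-negative integers $r_1,\dots,r_\ell$ such that $r_i+r_{i+1}\le n_i$ for $0\le i\le \ell$, where $r_0=r_{\ell+1}=0$. The \emph{variety of complexes} $Z\subset W$ consists of the tuples $(d_1,\dots,d_\ell)$ with $d_{i+1}d_i=0$ and $\rank(d_i)\le r_i$ for all $i$. We call $Z$ a \emph{variety of exact complexes} if its general point is exact, that is, if $r_i+r_{i+1}=n_i$ for all $i$.

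The problem is to determine the graded $G$-representations $\Tor^S_p(\cO_Z,\bC)$. These give the terms of the equivariant minimal free resolution of $\cO_Z$.

\subsection{Complexes with at most five terms}

We state the first result using Bott's algorithm. Let $\theta\in\bZ^{n_2}$. If two of the integers $\theta_i-i$ are equal, put $L(\theta)=0$. Otherwise, let $\lambda$ be the weakly decreasing sequence such that the $\lambda_i-i$ are a rearrangement of the $\theta_i-i$. Let $L(\theta)=\bS_\lambda(V_2)$, and let $q(\theta)$ be the number of pairs $i<j$ with $\theta_i-i<\theta_j-j$.

\begin{theorem} \label{thm:five}
Suppose that $\ell=4$, that $r_1=n_0$ and $r_4=n_4$, and that either $r_2+r_3=n_2$ or $r_3=n_3$. Put $r=r_2$ and $s=n_2-r$. Let $\beta$ range over partitions with at most $s$ rows and $n_1+n_4$ columns, and $\gamma$ over partitions with at most $r$ rows and $n_0+n_3$ columns. Put
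\begin{align*}
M_\beta&=\bS_{\beta^\dagger}(V_1\oplus V_4)\otimes(\det V_4^*)^{s},\\
N_\gamma&=\bS_{\gamma^\dagger}(V_0^*\oplus V_3^*)\otimes(\det V_0)^{r},\\
\theta(\beta,\gamma)&=(n_4-\beta_s,\dots,n_4-\beta_1,\ \gamma_1-n_0,\dots,\gamma_r-n_0).
\end{align*}
\begin{enumerate}
\item There is an isomorphism of $G$-representations
\[
\bigoplus_{p\ge0}\Tor_p^S(\cO_Z,\bC)\cong\bigoplus_{\beta,\gamma}M_\beta\otimes N_\gamma\otimes L(\theta(\beta,\gamma)).
\]
\item Consider the part of the $(\beta,\gamma)$ summand that has degrees $a,b,c,e$ in $V_0,V_1,V_3^*,V_4^*$, respectively. It has internal degree $2a+b+c+2e$ and homological degree $a+b+c+e-q(\theta(\beta,\gamma))$.
\end{enumerate}
\end{theorem}

The spaces $V_i$ are allowed to be zero. The theorem therefore covers the following cases, in all dimensions:
\begin{itemize}
\item every variety of exact complexes with at most five terms;
\item every variety of four-term complexes whose first map is generically injective and whose last map is generically surjective, whatever the rank of the middle map;
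\item every determinantal variety (take $V_0=V_3=V_4=0$), where we recover Lascoux's theorem.
\end{itemize}

The formula shows that the syzygies have more symmetry than $Z$ does.

\begin{corollary} \label{cor:sym}
In the setting of Theorem~\ref{thm:five}, twist $\bigoplus_p\Tor^S_p(\cO_Z,\bC)$ by the character $(\det V_4)^s\otimes(\det V_0^*)^r$. The action of $G$ then extends to a multiplicity-free representation of
\[
\GL(V_0\oplus V_3)\times\GL(V_1\oplus V_4)\times\GL(V_2).
\]
\end{corollary}

This is reminiscent of the action of a general linear superalgebra on the syzygies of determinantal ideals \cite{PW,SS}. Here, however, the larger group is an ordinary group, and it mixes spaces that are three steps apart.

\subsection{Complexes of arbitrary length} \label{ss:intro-long}

The period three persists for longer complexes. Grade $S$ by $\bN^\ell$, giving the entries of $d_i$ the multidegree $\epsilon_i$, the $i$th basis vector. We say that an element of homological degree $p$ and multidegree $w$ lies in \emph{strand} $q=|w|-p$, and has \emph{type} $(w,q)$. Thus the strands are the rows of the Betti table.

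Introduce the following matrices of variables, all in strand one:
\begin{itemize}
\item For $0\le a\le \ell-2$, an $n_a\times n_{a+2}$ matrix $X_a$. Its entries span $V_a\otimes V_{a+2}^*$, and have homological degree~1 and multidegree $\epsilon_{a+1}+\epsilon_{a+2}$.
\item For $0\le a\le\ell-3$, an $n_a\times n_{a+3}$ matrix $Y_a$. Its entries span $V_a\otimes V_{a+3}^*$, and have homological degree~2 and multidegree $\epsilon_{a+1}+\epsilon_{a+2}+\epsilon_{a+3}$.
\end{itemize}
Let $T$ be the graded-commutative algebra generated by these entries, subject to the matrix relations
\[
X_aX_{a+2}=0,\qquad X_aY_{a+2}=Y_aX_{a+3}.
\]

\begin{theorem} \label{thm:long}
Let $Z$ be any variety of complexes. There is a $G$-equivariant homomorphism of graded algebras $T\to\Tor^S_*(\cO_Z,\bC)$. Let $(w,q)$ be a type such that
\begin{equation} \label{eq:range}
\text{for each $i$, either $q<r_i$ or $w_i\le r_i$.}
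\end{equation}
\begin{enumerate}
\item The homomorphism is an isomorphism in type $(w,q)$.
\item In type $(w,q)$, both sides are isomorphic, as $G$-representations, to the traceless part of
\[
\bigotimes_{\substack{a<b\\ b-a\equiv2\ (3)}}\lw(V_a\otimes V_b^*)\ \otimes\bigotimes_{\substack{a<b\\ b-a\equiv0\ (3)}}\Sym(V_a\otimes V_b^*).
\]
Here $V_a\otimes V_b^*$ has multidegree $\epsilon_{a+1}+\dots+\epsilon_b$ and lies in strand $\lfloor(b-a+1)/3\rfloor$.
\end{enumerate}
\end{theorem}

The traceless part is defined in \S\ref{s:prep}. To compute it, expand the product using the Cauchy and Littlewood--Richardson rules. Then replace each $\bS_\lambda(V_i)\otimes\bS_\mu(V_i^*)$ by the irreducible representation whose highest weight has positive part $\lambda$ and negative part $\mu$, or by zero if there is no such weight.

In particular, the theorem determines each strand $q<\min_i r_i$ in all homological degrees, and shows that it is concentrated in degrees $q\le p\le 2q$. The range \eqref{eq:range} is sharp in the following sense. If $r_i<\min(n_{i-1},n_i)$, the minors of $d_i$ of size $r_i+1$ give non-zero classes with $q=r_i$ and $w=(r_i+1)\epsilon_i$, whereas $T$ vanishes in this multidegree.

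\subsection{Relation to earlier work}

The usual tool for such problems is the geometric method of Kempf, Lascoux, and Weyman \cite[Ch.~5]{We}. It expresses Tor as the cohomology of the exterior algebra of a vector bundle, and is effective when this bundle is semisimple. Sutar \cite{Su} and L\H{o}rincz--Weyman \cite{LW} applied it to orbit closures of Dynkin quivers. For Kempf's desingularization of $Z$, however, a map with a non-zero neighbor on each side contributes a bundle that is not semisimple. We know of no earlier determination of the resolution for three or more non-zero maps between spaces of unrestricted dimensions.

To prove Theorem~\ref{thm:five}, we desingularize only at the middle term and keep the two outer equations as a complete intersection. We use the base change formulation of the geometric method, as presented by Sam--Snowden \cite[\S2.2]{SS}. The complete intersections that occur are the Littlewood varieties of \cite{SSW}, and the extra symmetry is an instance of skew Howe duality \cite{Ho}.

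The proof of Theorem~\ref{thm:long} compares $Z$ with a derived representation scheme in the sense of \cite{BKR}. The idea of computing homology for large matrices through words goes back to Loday--Quillen \cite{LQ} and Tsygan \cite{Ts}, and was applied to representation schemes by Berest--Ramadoss \cite{BR}. We need a version that keeps track of all isotypic components and has an explicit range. The period three is the familiar one for independence complexes of paths \cite{Koz}.

\subsection{Questions and comments}

\begin{itemize}
\item We do not solve the problem for all varieties of complexes. The first open case among exact complexes is that of six terms, outside the range \eqref{eq:range}. Our proof of Theorem~\ref{thm:five} does not extend to it, because it requires each non-linear equation to involve an outermost map.
\item We determine the terms of the resolutions, but not the differentials. Can the group in Corollary~\ref{cor:sym} be used to construct them?
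\end{itemize}

\subsection{Outline}

In \S\ref{s:gm}, we give a form of the geometric method that allows bilinear equations. In \S\ref{s:five}, we apply it to prove Theorem~\ref{thm:five}. In \S\ref{s:prep}, we describe coordinate rings of representation schemes in terms of traceless tensors. In \S\ref{s:long}, we use this description to prove Theorem~\ref{thm:long}.

\subsection{Conventions}

We work over $\bC$. We write $\bS_\lambda$ for the Schur functor, allowing $\lambda$ to have negative entries, and $\lambda^\dagger$ for the transpose of a partition. We identify an affine variety's structure sheaf with its coordinate ring. All signs are governed by homological degree. In \S\ref{s:prep}, $\Sym$ denotes the free graded-commutative algebra.

\section{The geometric method with bilinear equations} \label{s:gm}

\subsection{Background}

We use the following theorem of Kempf \cite{Ke1,Ke2} and De Concini--Strickland \cite{DS}.

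\begin{theorem} \label{thm:known}
Every variety of complexes is irreducible and has rational singularities. Its prime ideal is generated by the entries of the products $d_{i+1}d_i$ and the minors of size $r_i+1$ of the $d_i$.
\end{theorem}

We also use a standard consequence of the definition of rational singularities. If $\pi\colon Y\to Z$ is a proper birational map between varieties with rational singularities, then $\rR\pi_*\cO_Y=\cO_Z$. Indeed, a resolution $f\colon\tilde Y\to Y$ is also a resolution of $Z$, and so $\rR\pi_*\cO_Y=\rR\pi_*\rR f_*\cO_{\tilde Y}=\cO_Z$.

\subsection{The method} \label{ss:method}

Consider the following data:
\begin{itemize}
\item A smooth projective variety $X$ and a vector space $W=W'\times W''$. We write $S=S'\otimes S''$ for the coordinate ring of $W$.
\item A subbundle $Y'\subset X\times W'$, with annihilator $\xi\subset\cO_X\otimes W'^*$.
\item A vector bundle $\eta$ on $X$, and a section of the pullback of $\eta^*$ to $Y'\times W''$ that is bilinear on each fiber over $X$.
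\end{itemize}
Let $Y\subset Y'\times W''$ be the zero scheme of the section, and let $\pi\colon Y\to W$ be the projection.

\begin{proposition} \label{prop:gm}
Suppose that $Y$ has pure codimension $\rank(\eta)$ in $Y'\times W''$, and that $\rR\pi_*\cO_Y=\cO_Z$ for a closed subvariety $Z\subset W$. Then
\[
\Tor_p^S(\cO_Z,\bC)_m\cong\bigoplus_{i+2j=m}\rH^{i+j-p}(X,\lw^i\xi\otimes\lw^j\eta),
\]
where the subscript $m$ denotes internal degree. The isomorphism is equivariant for any group acting on the data.
\end{proposition}

\begin{proof}
Since $\bC$ has a finite free resolution over $S$, the functor $-\otimes^{\rL}_S\bC$ commutes with $\rR\Gamma$. Thus
\[
\cO_Z\otimes^{\rL}_S\bC\cong\rR\Gamma(X,\cO_Y\otimes^{\rL}_S\bC).
\]
We compute the right side by restricting first to $W''=0$ and then to $W'=0$.

The variety $Y'\times W''$ is smooth, so the codimension hypothesis implies that the section is regular. Hence $\cO_Y$ is resolved by a Koszul complex with terms $\lw^j\eta\otimes\cO_{Y'}\otimes S''$, where $\eta$ has internal degree two. These terms are flat over $S''$. The differentials are linear in $W''$, and so vanish modulo the irrelevant ideal of $S''$. We obtain
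\[
\cO_Y\otimes^{\rL}_{S''}\bC\cong\bigoplus_j(\lw^j\eta\otimes\cO_{Y'})[j]
\]
in the derived category of $X\times W'$.

As $\eta$ is pulled back from $X$, the sheaf $\lw^j\eta\otimes\cO_{Y'}$ is resolved on $X\times W'$ by the Koszul complex with terms $\lw^i\xi\otimes\lw^j\eta\otimes S'$, where $\xi$ has internal degree one. Its differentials vanish modulo the irrelevant ideal of $S'$. Therefore
\[
\cO_Y\otimes^{\rL}_S\bC\cong\bigoplus_{i,j}(\lw^i\xi\otimes\lw^j\eta)[i+j],
\]
and the $(i,j)$ summand has internal degree $i+2j$. Taking cohomology gives the formula. Each step is equivariant.
\end{proof}

\section{Complexes with at most five terms} \label{s:five}

\subsection{Set-up}

We adopt the hypotheses of Theorem~\ref{thm:five}, and introduce the following objects:
\begin{itemize}
\item Let $X=\Gr_r(V_2)$, with tautological sequence $0\to\cR\to\cO_X\otimes V_2\to\cQ\to0$. The bundles $\cR$ and $\cQ$ have ranks $r$ and $s$.
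\item Let $W'$ be the space of pairs $(d_2,d_3)$, and $W''$ the space of pairs $(d_1,d_4)$.
\item Let $Y'\subset X\times W'$ be defined by $\im(d_2)\subset R\subset\ker(d_3)$. It is the total space of $\Hom(V_1,\cR)\oplus\Hom(\cQ,V_3)$.
\item Let $Y\subset Y'\times W''$ be the zero scheme of the bilinear section $(d_2d_1,d_4d_3)$ of $\Hom(V_0,\cR)\oplus\Hom(\cQ,V_4)$.
\end{itemize}
We are in the situation of \S\ref{ss:method}, with
\begin{equation} \label{eq:xieta}
\xi=(V_1\otimes\cQ^*)\oplus(\cR\otimes V_3^*),\qquad
\eta=(V_0\otimes\cR^*)\oplus(\cQ\otimes V_4^*).
\end{equation}

\subsection{Geometry of $Y$}

\begin{proposition} \label{prop:Y}
The scheme $Y$ is integral, has rational singularities, and has codimension $\rank(\eta)$ in $Y'\times W''$.
\end{proposition}

\begin{proof}
Over an open set where $\cR$ and $\cQ$ are trivial, $Y$ is a product with fiber $F_1\times F_2$. Here $F_1$ is the scheme of pairs of maps $V_0\to V_1\to\bC^r$ with composition zero, and $F_2$ is the analogous scheme for $\bC^s\to V_3\to V_4$.

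We have $n_0+r=r_1+r_2\le n_1$. The rank conditions $(n_0,r)$ are vacuous on $F_1$. Thus Theorem~\ref{thm:known} shows that $F_1$ is, as a scheme, the variety of complexes with these ranks. It is therefore integral with rational singularities. The open subset where the first map is injective has dimension $n_0n_1+(n_1-n_0)r$, so $F_1$ has codimension $n_0r$.

If $r_2+r_3=n_2$, then $s+n_4=r_3+r_4\le n_3$. The same argument shows that $F_2$ is integral, has rational singularities, and has codimension $sn_4$. If instead $r_3=n_3$, then $n_4=r_4=0$ and $F_2$ is an affine space, so these conclusions still hold. Since $\rank(\eta)=n_0r+sn_4$, the result follows.
\end{proof}

\begin{proposition} \label{prop:push}
We have $\rR\pi_*\cO_Y=\cO_Z$.
\end{proposition}

\begin{proof}
A point of $Y$ gives a complex with $\rank(d_2)\le r$ and $\rank(d_3)\le\min(s,n_3)$. Under either hypothesis on $r_3$, we have $\min(s,n_3)=r_3$. The rank conditions on $d_1$ and $d_4$ are vacuous. Since $Y$ is reduced, $\pi$ factors through $Z$.

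Over the dense open subset of $Z$ where $\rank(d_2)=r$, the map $\pi$ has an inverse, given by $R=\im(d_2)$. Thus $\pi\colon Y\to Z$ is proper and birational. Both varieties have rational singularities, by Proposition~\ref{prop:Y} and Theorem~\ref{thm:known}, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:five}}

By Propositions~\ref{prop:gm}, \ref{prop:Y}, and~\ref{prop:push}, the total Tor group is $\rH^*(X,\lw\xi\otimes\lw\eta)$. We regroup the four summands in \eqref{eq:xieta}, putting together those that involve $\cQ$ and those that involve $\cR$.

For any vector bundle $\mathcal F$, we have $\lw(\mathcal F^*)\cong\lw(\mathcal F)\otimes\det(\mathcal F^*)$. Applying this to $\mathcal F=V_4\otimes\cQ^*$, and then using the Cauchy formula, we find
\begin{align*}
\lw(V_1\otimes\cQ^*)\otimes\lw(\cQ\otimes V_4^*)
&\cong\lw\big((V_1\oplus V_4)\otimes\cQ^*\big)\otimes(\det\cQ)^{n_4}\otimes(\det V_4^*)^s\\
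&\cong\bigoplus_\beta M_\beta\otimes\bS_{(n_4-\beta_s,\dots,n_4-\beta_1)}(\cQ).
\end{align*}
Taking $\mathcal F=\cR\otimes V_0^*$ gives
\begin{align*}
\lw(V_0\otimes\cR^*)\otimes\lw(\cR\otimes V_3^*)
&\cong\lw\big(\cR\otimes(V_0^*\oplus V_3^*)\big)\otimes(\det\cR^*)^{n_0}\otimes(\det V_0)^r\\
&\cong\bigoplus_\gamma N_\gamma\otimes\bS_{(\gamma_1-n_0,\dots,\gamma_r-n_0)}(\cR).
\end{align*}

Let $\mu\in\bZ^s$ and $\nu\in\bZ^r$ be weakly decreasing, and let $\theta=(\mu,\nu)$ be their concatenation. Bott's theorem \cite[\S4.1]{We} states that the total cohomology of $\bS_\mu(\cQ)\otimes\bS_\nu(\cR)$ is $L(\theta)$, and that it lies in degree $q(\theta)$ when it is non-zero. This proves (a).

For (b), note that scalars in $\GL(V_0)$, $\GL(V_1)$, $\GL(V_3)$, and $\GL(V_4)$ act trivially on $X$. The part of $\lw\xi\otimes\lw\eta$ with degrees $a,b,c,e$ in $V_0,V_1,V_3^*,V_4^*$ is contained in $\lw^{b+c}\xi\otimes\lw^{a+e}\eta$. The stated degrees now follow from Proposition~\ref{prop:gm}. \qed

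\medskip

After the twist in Corollary~\ref{cor:sym}, the $(\beta,\gamma)$ summand becomes
\[
\bS_{\beta^\dagger}(V_1\oplus V_4)\otimes\bS_{\gamma^\dagger}(V_0^*\oplus V_3^*)\otimes L(\theta(\beta,\gamma)).
\]
If non-zero, this is an irreducible representation of the larger group, and it determines $(\beta,\gamma)$. This proves the corollary.

\begin{example}
Consider exact complexes $0\to\bC\to\bC^2\to\bC^2\to\bC^2\to\bC\to0$. Here $X=\mathbf P^1$, $\xi=\cO(-1)^{\oplus4}$, and $\eta=\cO(1)^{\oplus2}$. The variety $Z$ has codimension five, and its Betti table is
\[
\begin{array}{c|cccccc}
&0&1&2&3&4&5\\ \hline
0&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&10&16&3&\cdot&\cdot\\
2&\cdot&\cdot&3&16&10&\cdot\\
3&\cdot&\cdot&\cdot&\cdot&\cdot&1
\end{array}
\]
The ten quadrics are the eight entries of the three compositions, together with $\det(d_2)$ and $\det(d_3)$.
\end{example}

\section{Representation algebras and traceless tensors} \label{s:prep}

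We now prepare for the proof of Theorem~\ref{thm:long}. From here on, $\ell$ and the $n_i$ are arbitrary.

\subsection{Traceless tensors}

Let $V$ have dimension $n$, and put $V^{k,l}=V^{\otimes k}\otimes(V^*)^{\otimes l}$. Let $V^{k,l}_\circ$ be the space of \emph{traceless} tensors, that is, the common kernel of all contractions $V^{k,l}\to V^{k-1,l-1}$. With respect to the standard Hermitian forms, the adjoint of a contraction is the map inserting the identity tensor in the same two positions. Therefore
\begin{equation} \label{eq:split}
V^{k,l}=V^{k,l}_\circ\oplus(\text{the sum of the images of the insertions}).
\end{equation}
We recall from \cite{Koi} that, in the highest weight of any irreducible constituent of $V^{k,l}_\circ$, the positive entries sum to $k$ and the negative entries sum to $-l$.

A \emph{matching} $\sigma$ is a set of disjoint pairs, each consisting of one of the $k$ factors $V$ and one of the $l$ factors $V^*$. Inserting the identity tensor at each pair gives a map $\iota_\sigma\colon V_\circ^{k-|\sigma|,l-|\sigma|}\to V^{k,l}$. The following lemma is classical. We include a proof because the exact bound matters.

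\begin{lemma} \label{lem:match}
If $k+l\le n+1$, then the sum of the maps $\iota_\sigma$ is an isomorphism
\[
\bigoplus_\sigma V_\circ^{k-|\sigma|,l-|\sigma|}\to V^{k,l}.
\]
\end{lemma}

\begin{proof}
Surjectivity follows from \eqref{eq:split} by induction. If the kernel is non-zero, it contains a highest weight vector $(t_\sigma)$. Its weight determines the size $m$ of each $\sigma$ with $t_\sigma\ne0$. We have $m\ge1$, since $\iota_\varnothing$ is injective.

The positive entries of the weight sum to $k-m$, and the negative entries sum to $m-l$. Hence the standard basis tensors occurring in $t_\sigma$ only involve indices at which the weight is non-zero. There are at most $k+l-2m\le n-m$ such indices, so we can choose $m$ other indices.

Fix $\sigma$ of size $m$. Assign one of the chosen indices to each pair of $\sigma$, and apply the corresponding coordinate functionals in these $2m$ positions. This takes $\iota_\sigma(t_\sigma)$ to $t_\sigma$. It kills $\iota_\tau(t_\tau)$ for $\tau\ne\sigma$, because a chosen index can only occur there at the two ends of a pair of $\tau$. Thus every $t_\sigma$ vanishes, a contradiction.
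\end{proof}

\subsection{Representation algebras}

Let $B=\bC\oplus\bar B$ be an associative algebra graded by \emph{weight} and homological degree. The \emph{strand} of a homogeneous element is its weight minus its homological degree. We assume that $\bar B$ is concentrated in positive weights and positive strands. For a graded subspace $U\subset\bar B$, let $U_k$ be its part of weight $k$, and put
\[
E(U)=\bigoplus_{0\le a<b\le\ell}U_{b-a}\otimes V_a\otimes V_b^*.
\]
The $(a,b)$ summand is given multidegree $\epsilon_{a+1}+\dots+\epsilon_b$. Put $P(B)=\Sym(E(\bar B))$. An element $u\in \bar B_k$ determines an $n_a\times n_{a+k}$ matrix $[u]_a$ with entries in $P(B)$.

The \emph{representation algebra} $B_V$ is the quotient of $P(B)$ by the matrix relations
\begin{equation} \label{eq:rel}
[u]_a[u']_{a+k}=[uu']_a\qquad(u\in\bar B_k,\ u'\in\bar B_{k'},\ a+k+k'\le\ell).
\end{equation}
It is the universal graded-commutative algebra equipped with such matrices. The following properties are immediate from this description.
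\begin{itemize}
\item If $B$ is the tensor algebra on $U$, then $B_V=\Sym(E(U))$.
\item If $J\subset\bar B$ is a homogeneous ideal, then $(B/J)_V$ is the quotient of $B_V$ by the ideal generated by the image of $E(J)$.
\item A differential on $B$ that preserves weight induces differentials on $P(B)$ and $B_V$. There is then a natural algebra homomorphism $(\rH B)_V\to\rH(B_V)$, where $\rH$ denotes homology.
\end{itemize}

The space $E(\bar B)^{\otimes m}$ is a direct sum, over sequences $(a_1,b_1),\dots,(a_m,b_m)$, of the spaces
\begin{equation} \label{eq:summand}
\Big(\bigotimes_{j=1}^m\bar B_{b_j-a_j}\Big)\otimes\bigotimes_{v=0}^\ell V_v^{k_v,l_v}.
\end{equation}
Here $k_v$ counts the $j$ with $a_j=v$, and $l_v$ counts the $j$ with $b_j=v$. Replacing each $V_v^{k_v,l_v}$ by its traceless part gives a subspace that is stable under the symmetric group. Let $P_\circ(B)\subset P(B)$ be the sum of the images of these subspaces. This is the \emph{traceless part} of $P(B)$.

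The complement supplied by \eqref{eq:split} is also stable under the symmetric group. We thus have
\begin{equation} \label{eq:Psplit}
P(B)=P_\circ(B)\oplus I(B),
\end{equation}
where $I(B)$ is the ideal generated by the entries of the products $[u]_a[u']_{a+k}$. The decomposition \eqref{eq:Psplit} is functorial in the graded vector space $\bar B$.

\subsection{The stable range}

Call a type $(w,q)$ \emph{stable} if
\[
\min(w_v+w_{v+1},\,q)\le n_v+1\qquad\text{for all $0<v<\ell$.}
\]
Decreasing $q$, or any entry of $w$, preserves stability.

\begin{proposition} \label{prop:stable}
Suppose that $B$ is generated by its elements of strand one. Then $P_\circ(B)\to B_V$ is an isomorphism in every stable type.
\end{proposition}

\begin{proof}
First let $B=F$ be the tensor algebra on a space $U$ of strand one. The part of $F_V$ in strand $q$ is the space of coinvariants of $E(U)^{\otimes q}$ under the symmetric group $\mathfrak S_q$. Consider a summand \eqref{eq:summand} of $E(U)^{\otimes q}$ with multidegree $w$. Since $a_j<b_j$, we have $k_v+l_v\le q$. For $0<v<\ell$, we also have $k_v\le w_{v+1}$ and $l_v\le w_v$. Thus, if $(w,q)$ is stable, Lemma~\ref{lem:match} applies at each such $v$. At $v=0$ and $v=\ell$, all tensors are traceless and the only matching is empty.

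A matching at each $v$ joins the ends of some of the $q$ factors to the beginnings of others. No cycle can form, since $a_j<b_j$. The matchings therefore arrange $\{1,\dots,q\}$ into disjoint non-empty ordered lists. It follows that, in multidegree $w$, the space $E(U)^{\otimes q}$ is the direct sum, over all such arrangements, of the traceless parts of
\[
\bigotimes_{\text{lists }L}E(U^{\otimes L}).
\]
Taking $\mathfrak S_q$-coinvariants forgets the labels and leaves an unordered collection of words. The result is the part of $P_\circ(F)$ of type $(w,q)$. Inserting identity tensors along a list is matrix multiplication, so the isomorphism just obtained is the natural map $P_\circ(F)\to F_V$.

In general, write $B=F/J$ with $F$ as above, and let $D=E(J)P(F)$ be the kernel of $P(F)\to P(B)$. Then $B_V$ is the quotient of $F_V$ by the image of $D$. We claim that $D$ and $D\cap P_\circ(F)$ have the same image in $F_V$.

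Consider an element of $D$ with $m$ factors, and apply \eqref{eq:split} to it. This only affects the tensor factors $V_v^{k_v,l_v}$. The element becomes a member of $D\cap P_\circ(F)$ plus terms that contain an inserted identity tensor and still have a factor in $J$. By \eqref{eq:rel}, each such term is equal in $F_V$ to one with $m-1$ factors. That term again has a factor in $J$, because $J$ is a two-sided ideal. The claim follows by induction on $m$.

In a stable type, the free case now gives $B_V=P_\circ(F)/(D\cap P_\circ(F))$. By the functoriality of \eqref{eq:Psplit}, this quotient is $P_\circ(B)$.
\end{proof}

\begin{corollary} \label{cor:homology}
Suppose that $B$ is a dg algebra whose differential preserves weight, and that both $B$ and $\rH B$ are generated in strand one. If $(w,q+1)$ is stable, then the maps
\[
P_\circ(\rH B)\to(\rH B)_V\to\rH(B_V)
\]
are isomorphisms in type $(w,q)$.
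\end{corollary}

\begin{proof}
The first map is an isomorphism by Proposition~\ref{prop:stable}.

The differential on $P(B)$ acts only on the factors $\bar B$ in \eqref{eq:summand}. Thus $P_\circ(B)$ is a subcomplex. The K\"unneth formula and the exactness of coinvariants in characteristic zero give $\rH(P_\circ(B))=P_\circ(\rH B)$.

The differential preserves multidegree and raises the strand by one. By Proposition~\ref{prop:stable}, the chain map $P_\circ(B)\to B_V$ is an isomorphism in types $(w,q-1)$, $(w,q)$, and $(w,q+1)$. It therefore induces an isomorphism on homology in type $(w,q)$. This induced map is the composite in the statement.
\end{proof}

\section{Complexes of arbitrary length} \label{s:long}

\subsection{Two dg algebras}

Let $\Omega$ be the free associative algebra on $u_1,u_2,\dots$, where $u_k$ has weight $k$ and homological degree $k-1$. All generators lie in strand one. Define a derivation by
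\[
\partial u_k=\sum_{i+j=k}(-1)^{i-1}u_iu_j.
\]
The coefficient of $u_au_bu_c$ in $\partial^2u_{a+b+c}$ is $(-1)^b+(-1)^{b-1}$, so $\partial^2=0$. Let $\Omega'=\Omega/(u_1)$, a dg algebra that is free on $u_2,u_3,\dots$. We write $\Omega_k$ and $\Omega'_k$ for the parts of weight $k$.

\begin{lemma} \label{lem:omega}
We have the following:
\begin{enumerate}
\item $\rH\Omega=\bC[u_1]/(u_1^2)$.
\item $\rH\Omega'=\bC\langle x,y\rangle/(x^2,\ xy-yx)$, where $x$ and $y$ are the classes of $u_2$ and $u_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k\ge2$. The words beginning with $u_1$ span a subcomplex of $\Omega_k$. The remaining words have the form $u_mz$ with $m\ge2$. The component of $\partial$ from their span to the subcomplex is $u_mz\mapsto u_1u_{m-1}z$, which is bijective. Thus $\Omega_k$ is the cone of an isomorphism, and is acyclic. Weights zero and one are clear.

(b) In $\Omega'$, we have
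\[
\partial u_2=\partial u_3=0,\qquad \partial u_4=-u_2^2,\qquad\partial u_5=u_3u_2-u_2u_3.
\]
Thus $x$ and $y$ satisfy the stated relations. The algebra defined by these relations is spanned by the $y^j$ and the $y^jx$. It suffices to show that these classes form a basis of $\rH\Omega'$.

For $k\ge3$, left multiplication by $u_3$ is an injective chain map $\Omega'_{k-3}\to\Omega'_k$ of homological degree two. Its cokernel has a basis consisting of the words that begin with $u_2$, or with some $u_m$ for $m\ge4$. The words of the first kind span a subcomplex, and have length at least two. The component of $\partial$ from the second kind to the first is $u_mz\mapsto-u_2u_{m-2}z$, which is bijective. The cokernel is therefore acyclic, and multiplication by $y$ is an isomorphism $\rH\Omega'_{k-3}\to\rH\Omega'_k$. Since $\Omega'_0=\bC$, $\Omega'_1=0$, and $\Omega'_2=\bC u_2$, the result follows.
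\end{proof}

Identify the matrix $[u_1]_a$ with the transpose of the generic matrix $d_{a+1}$. Then $\Omega_V$ is a graded-commutative dg $S$-algebra, and is a non-negatively graded complex of free $S$-modules. We have
\begin{equation} \label{eq:ident}
\rH_0(\Omega_V)=S/(\text{entries of the }d_{i+1}d_i),\qquad \Omega_V\otimes_S\bC=\Omega'_V,\qquad(\rH\Omega')_V=T.
\end{equation}
The last identification follows from Lemma~\ref{lem:omega}(b), with $X_a=[x]_a$ and $Y_a=[y]_a$.

The surjection of dg algebras $\Omega_V\to\cO_Z$ now gives $G$-equivariant algebra homomorphisms
\begin{equation} \label{eq:maps}
T\to\rH(\Omega'_V)=\rH(\Omega_V\otimes^{\rL}_S\bC)\to\Tor^S_*(\cO_Z,\bC).
\end{equation}
Their composite is the homomorphism in Theorem~\ref{thm:long}.

\subsection{Comparison with $\cO_Z$}

Fix a type $(w,q)$ satisfying \eqref{eq:range}, and let $K$ be the kernel of $\Omega_V\to\cO_Z$.

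\begin{lemma} \label{lem:isstable}
The type $(w,q+2)$ is stable.
\end{lemma}

\begin{proof}
Let $0<v<\ell$. If $w_v\le r_v$ and $w_{v+1}\le r_{v+1}$, then $w_v+w_{v+1}\le n_v$. Otherwise, \eqref{eq:range} gives $q+1\le\max(r_v,r_{v+1})\le n_v$, and so $q+2\le n_v+1$.
\end{proof}

\begin{proposition} \label{prop:K}
The homology of $K$ vanishes in every type $(w',q')$ with $w'\le w$ coordinatewise and $q'\le q+1$.
\end{proposition}

\begin{proof}
For $j>0$, we have $\rH_j(K)=\rH_j(\Omega_V)$. By Lemma~\ref{lem:isstable}, the type $(w',q'+1)$ is stable. Corollary~\ref{cor:homology} thus identifies $\rH(\Omega_V)$ with $(\rH\Omega)_V$ in type $(w',q')$. The latter is concentrated in homological degree zero, by Lemma~\ref{lem:omega}(a).

By \eqref{eq:ident} and Theorem~\ref{thm:known}, the $S$-module $\rH_0(K)$ is generated by the minors of size $r_i+1$ of the $d_i$. If it were non-zero in type $(w',q')$, there would be an $i$ with $w'_i\ge r_i+1$ and $q'=|w'|\ge r_i+1$. Then $w_i>r_i$ and $q\ge r_i$, contrary to \eqref{eq:range}.
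\end{proof}

\begin{corollary} \label{cor:compare}
The second map in \eqref{eq:maps} is an isomorphism in type $(w,q)$.
\end{corollary}

\begin{proof}
Consider the multigraded spectral sequence
\[
\Tor_i^S(\rH_j(K),\bC)\implies\rH_{i+j}(K\otimes^{\rL}_S\bC).
\]
Computing Tor with the Koszul resolution of $\bC$ shows that the left side is a subquotient of $\lw^i(W^*)\otimes\rH_j(K)$. The factor $\lw^i(W^*)$ has non-negative multidegrees and lies in strand zero. Proposition~\ref{prop:K} therefore shows that the homology of $K\otimes^{\rL}_S\bC$ vanishes in types $(w,q)$ and $(w,q+1)$.

Put $p=|w|-q$. These two groups are the outer terms of the exact sequence
\[
\rH_p(K\otimes^{\rL}_S\bC)_w\to\rH_p(\Omega'_V)_w\to\Tor_p^S(\cO_Z,\bC)_w\to\rH_{p-1}(K\otimes^{\rL}_S\bC)_w,
\]
so the middle map is an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

By Lemmas~\ref{lem:omega}(b) and~\ref{lem:isstable}, Corollary~\ref{cor:homology} applies to $\Omega'$ in type $(w,q)$. Together with Corollary~\ref{cor:compare}, it shows that all three maps
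\[
P_\circ(\rH\Omega')\to T\to\rH(\Omega'_V)\to\Tor^S_*(\cO_Z,\bC)
\]
are isomorphisms in this type. This proves (a).

For (b), it remains to identify $P(\rH\Omega')$. The augmentation ideal of $\rH\Omega'$ has the following basis:
\begin{itemize}
\item the elements $y^j$ for $j\ge1$, of weight $3j$, homological degree $2j$, and strand $j$;
\item the elements $y^jx$ for $j\ge0$, of weight $3j+2$, homological degree $2j+1$, and strand $j+1$.
\end{itemize}
Thus $P(\rH\Omega')$ is freely generated by one even copy of $V_a\otimes V_b^*$ whenever $b-a\equiv0\pmod3$, and one odd copy whenever $b-a\equiv2\pmod 3$. In both cases, the copy lies in strand $\lfloor(b-a+1)/3\rfloor$. This is the algebra displayed in (b), and $P_\circ(\rH\Omega')$ is its traceless part. \qed

\begin{example}
Suppose that all $r_i\ge2$. The first strand then consists of $\bigoplus_aV_a\otimes V_{a+2}^*$ in $\Tor_1$ and $\bigoplus_aV_a\otimes V_{a+3}^*$ in $\Tor_2$. These are the equations $d_{a+2}d_{a+1}$ and the syzygies $(d_{a+3}d_{a+2})d_{a+1}=d_{a+3}(d_{a+2}d_{a+1})$.

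The first relation in $T$ is also visible in Proposition~\ref{prop:gm}. For $\ell=4$, the relation $X_0X_2=0$ says that the products of the entries of $X_0$ and $X_2$ span $V_0\otimes\mathfrak{sl}(V_2)\otimes V_4^*$. In \S\ref{s:five}, this space arises from $\lw^2\eta$, since $\rH^0(X,\cR^*\otimes\cQ)=\mathfrak{sl}(V_2)$.
\end{example}

\end{document}
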